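# Hierarchy of random chaotic maps without a common invariant measure: threshold, entropy and critical scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Random trigonometric chaotic maps can be solved exactly when their parameters are tuned so that all maps of the ensemble preserve one measure. We remove the tuning and include elliptic maps of every modulus, within a class of full-branch maps with turning points of order $\ell>1$. Let $\lambda$ and $\sigma^2$ be the mean and variance of the logarithmic multiplier at the common fixed point. We determine exactly when an absolutely continuous invariant measure exists. Near the threshold $\lambda=0$, the Kolmogorov–Sinai entropy is proved to be comparable to $\lambda(\lambda+\sigma^2)^{-1/\ell}$, uniformly in the law of the noise. For weak noise we obtain its exact asymptotics, a ratio of Gamma functions. At any fixed noise strength, the exponent $1/2$ of the tuned ensembles is replaced by $1$.

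## 1 Introduction

A basic quantitative question about the onset of chaos is how fast the entropy grows once the stable state is lost. It can be answered exactly when the invariant density is known, as for the trigonometric hierarchy [2] and the generalized Boole transformations [3]. In both, the entropy grows as the square root of the distance from an intermittency threshold [4]. Jafarizadeh and Behnia [1] carried this over to random maps. They tuned the parameters so that the whole ensemble preserves one density, obtained the Kolmogorov–Sinai (KS) entropy as an average of individual entropies, and found the exponent $1/2$ again. They considered elliptic maps only for small modulus.

The closest work on untuned ensembles is that of González-Tokman and Oldfield [5, 6] on random Blaschke products, to which the trigonometric maps lift. For ergodic driving they construct the invariant measure from Poisson kernels under eventual expansion on average. They also exhibit a transition from positive to zero entropy in a two-map example. Homburg et al. [7] treat random maps with nonpositive Schwarzian derivative, but assume that the endpoints repel for every map. The role of the mean logarithmic multiplier at an endpoint is familiar from random logistic maps [8] and random diffeomorphisms [9]. For stochastic differential equations with multiplicative noise, Gamma laws and linearly vanishing moments are classical [10, 11]. To our knowledge, none of these works determines the rate at which the entropy of an untuned ensemble vanishes.

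Here we find this rate, with no Blaschke structure and no expansion hypothesis:

$$
h\asymp\frac{\lambda}{(\lambda+\sigma^2)^{1/\ell}},
\qquad\text{and for weak noise}\qquad
h\sim \text{const}\cdot\sigma^{2-2/\ell}\,\frac{\Gamma(\kappa+1-1/\ell)}{\Gamma(\kappa)},\quad \kappa=\frac{2\lambda}{\sigma^2}.
$$

The tuned ensembles lie in the limit $\ell=2$, $\kappa\to\infty$. The main idea is that the density of [1], with its parameter made random in a specific way, almost solves the Perron–Frobenius equation of every ensemble with $\ell=2$. A beta-prime density does the same for other $\ell$.

Section 2 introduces the maps. Section 3 finds the threshold and the invariant measure near it. Section 4 treats the KS entropy and Section 5 the Lyapunov exponent. Section 6 concludes.

## 2 Hierarchy of untuned random maps

### 2.1 Random full-branch maps

We use the coordinate $u=(1-x)/x\in[0,\infty]$ on the interval $0\le x\le1$. Fix $\ell>1$ and put $\gamma=1/\ell$. A map $R$ of $[0,\infty]$ is called a *shape* if it has the following properties.

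- **(S1)** There are points $0=c_0<c_1<\dots<c_N=\infty$, with $N\ge2$, such that $R(c_j)=0$ for even $j$ and $R(c_j)=\infty$ for odd $j$. Also $R'(0)=1$.
- **(S2)** In the coordinate $x$, $R$ is a $C^1$ map $f$. Away from the turning points $c_1,\dots,c_{N-1}$, and up to the endpoints, $f$ is $C^3$, $f'\ne0$, and the Schwarzian derivative satisfies $Sf\le0$.
- **(S3)** At each turning point $x_j$, the ratio $|f'(x)|/|x-x_j|^{\ell-1}$ has a finite positive limit.

Write $R(u)=u+bu^2+O(u^3)$ near $0$. A shape is called odd or even according to $N$. As $u\to\infty$, an odd shape satisfies $R(u)\sim e^{-\eta_R}u$, which defines $\eta_R$. An even shape satisfies $R(u)\sim\text{const}/u$.

Fix a finite set $\mathcal R$ of shapes and $A>0$. The random map is

$$
u\mapsto F(u)=e^{\xi}R(u), \tag{2.1}
$$

where $(\xi,R)$ is drawn independently at each step from an arbitrary law $P$ on $[-A,A]\times\mathcal R$. The multiplier at $0$ is $e^\xi$. For odd shapes the multiplier at $\infty$ is $e^{\eta}$, where $\eta=\eta_R-\xi$. Put

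$$
\lambda=E\xi,\qquad \sigma^2=\operatorname{Var}\xi,\qquad \varepsilon=\lambda+\sigma^2/2,\qquad \bar b=Eb .
$$

Let $\lambda_\infty=E\eta$ if $R$ is almost surely odd, and $\lambda_\infty=+\infty$ otherwise.

Constants $c,C$, and those implicit in $\asymp$ and $O(\cdot)$, depend only on $\mathcal R$, $A$ and explicitly fixed parameters such as exponents. They do not depend on $P$.

### 2.2 Trigonometric and elliptic maps

The maps of [1], with modulus $0\le k<1$, are

$$
\Phi_N(x,\alpha)=\frac{\alpha^2y}{1+(\alpha^2-1)y},\qquad y=\operatorname{cn}^2\!\big(N\operatorname{cn}^{-1}\sqrt x\big).
$$

The trigonometric maps are the case $k=0$. In the coordinate $u$ these maps have the form (2.1), with

$$
R(u)=N^{-2}\operatorname{sc}^2\!\big(N\operatorname{sc}^{-1}\sqrt u\big),\quad \xi=2\ln\frac N\alpha,\quad b=\frac{(2-k^2)(N^2-1)}3,\quad \eta_R=4\ln N. \tag{2.2}
$$

The last two values follow from $\operatorname{sc}v=v+(2-k^2)v^3/6+\cdots$ and from the simple pole of $\operatorname{sc}$ at the quarter period.

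These are shapes with $\ell=2$. Only the sign of the Schwarzian needs proof. The map $x\mapsto y$ is a real rational function. Its critical values are critical values of $\operatorname{cn}^2$, so they lie in $\{0,1,1-k^{-2},\infty\}$. Each inverse branch $g$ on $(0,1)$ therefore extends analytically to the upper half-plane, where it takes no real values. Thus $g$ or $-g$ is a Pick function, and

$$
|g'(x)|=a+\int(t-x)^{-2}\,d\nu(t),\qquad a\ge0,
$$

with $\nu\ge0$ carried outside $(0,1)$. The Cauchy–Schwarz inequality gives $2g'g'''\ge3(g'')^2$. Hence $Sg\ge0$, and the map has nonpositive Schwarzian.

Up to the normalization $R'(0)=1$, compositions of such maps are again shapes. So any finite ensemble of the many-parameter maps of [1] is included. The map $f(x)=|2x-1|^\ell$ gives an example for every $\ell>1$.

## 3 Invariant measure of the random maps

### 3.1 The Perron–Frobenius operator

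Let $g_1,\dots,g_N$ be the inverse branches of $F$, defined on $(0,\infty)$. A density $\rho$ is invariant (stationary) if $L\rho=\rho$, where

$$
L\rho=E\sum_j(\rho\circ g_j)\,|g_j'| .
$$

We use a weakened form of Misiurewicz's cone of densities [12]. Let $\mathcal C$ consist of the positive functions $\rho$ on $(0,\infty)$ such that $\rho$ is nonincreasing and $u^2\rho(u)$ is nondecreasing. Such functions are continuous, and

$$
\rho(1)\min(1,u^{-2})\le\rho(u)\le\rho(1)\max(1,u^{-2}). \tag{3.1}
$$

Those with $\rho(1)=1$ form a compact set for locally uniform convergence. If $\rho_n\to\rho$ locally uniformly and $P_n\to P$ weakly, then $L_n\rho_n\to L\rho$ pointwise.

**Lemma 1.**

(a) $L\mathcal C\subset\mathcal C$.

(b) An inverse branch $g$ with image $(a,a')$ satisfies $u|g'(u)|/g(u)\le\min\{1-a/g(u),\,1-g(u)/a'\}$.

(c) The first branch satisfies

$$
\frac1{g_1(v)}=\frac{e^\xi}{v}+\beta,\qquad \frac1{c_1}\le\beta\le b,\qquad \beta=b+O(v). \tag{3.2}
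$$

In particular $b>0$ and $g_1(v)\le e^{-\xi}v$. For odd shapes, $g_N(v)\ge e^\eta v$.

*Proof.* Since $Sg=S(1/g)\ge0$, the functions $|g'|^{-1/2}$ and $|(1/g)'|^{-1/2}$ are positive and concave on $(0,\infty)$. Hence $|g'|$ and $|(1/g)'|$ belong to $\mathcal C$.

(a) Write $\rho(g)|g'|=[g^2\rho(g)]\,|(1/g)'|$. If $g$ increases, the left side is a product of nonincreasing factors, and $u^2$ times the right side is a product of nondecreasing factors. If $g$ decreases, exchange the two sides.

(b) For $\phi\in\mathcal C$, both $\int_0^u\phi$ and $\int_u^\infty\phi$ are at least $u\phi(u)$. Apply this to $|g'|$ and to $|(1/g)'|$.

(c) The function $v^2|(1/g_1)'|$ is nondecreasing and tends to $e^\xi$ at $0$. So $\beta(v)=1/g_1(v)-e^\xi/v$ is nonincreasing. Taylor's formula gives $\beta=b+O(v)$, and $\beta(\infty)=1/c_1$. The claim about $g_N$ follows by conjugating with $u\mapsto1/u$. ∎

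**Lemma 2.** If $\lambda\ge0$, then up to a factor there is at most one $\rho\in\mathcal C$ with $L\rho=\rho$ and $\int_1^\infty\rho<\infty$.

*Proof.* Let $\rho_1,\rho_2$ be two such functions, and put $r=\rho_1/(\rho_1+\rho_2)$. The skew product over the shift preserves both measures $P^{\mathbb N}\times\rho_i\,du$.

Fix $\delta<\min_{\mathcal R}c_1$. Almost every orbit enters $Y=\{u>\delta\}$. Indeed, while $u_n\le\delta$ we have $u_{n+1}\ge e^{\xi_n}u_n$, and the partial sums of the $\xi_n$ are unbounded above unless $\xi\equiv0$. If $\xi\equiv0$, then (3.2) gives $1/u_{n+1}\le1/u_n-1/c_1$.

The first-return map to $Y$ therefore preserves the restrictions of both measures, which are finite [13, §1.5]. The density of one finite invariant measure with respect to another is an invariant function. Letting $\delta\to0$ and using continuity, we get $r\circ g_2=r$ for almost every $F$.

Fix such an $F$. The map $g_2\circ g_2$ takes values in the $g_2$-invariant compact interval $[c_1,g_2(c_1)]$. By Lemma 1(b), $g_2$ is a strict contraction there for the metric $du/u$. All its orbits converge to one point, so $r$ is constant. ∎

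### 3.2 A solvable comparison system

Let $\lambda>0$. For independent copies $(\xi_n,b_n)$ of $(\xi,b)$, define the perpetuity

$$
\frac1w=\sum_{n\ge1}b_n\,e^{-(\xi_1+\dots+\xi_n)},\qquad m_t=Ew^t . \tag{3.3}
$$

Then $0<w\le C$. If $(\xi,R)$ is independent of $w$, then

$$
w'=\frac{e^\xi w}{1+bw}
$$

has the same law as $w$. The Gamma limit of $w$ for weak noise goes back to Dufresne [14]; see [15] for a discrete theorem. We need moment estimates that stay uniform when $\kappa=2\lambda/\sigma^2$ tends to $0$ or $\infty$.

We shall use the following fact, which is proved by truncation.

**(Z)** If $X$ and $X'$ have the same law and $X'-X$ is integrable, then $E(X'-X)=0$.

**Lemma 3.** For each fixed $t>0$, $m_t\asymp\lambda\varepsilon^{t-1}$. If $\varepsilon\to0$ and $E|\xi|^3=o(\varepsilon)$, then

$$
m_t\sim\Big(\frac{\sigma^2}{2\bar b}\Big)^t\,\frac{\Gamma(\kappa+t)}{\Gamma(\kappa)}. \tag{3.4}
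$$

For $\sigma=0$ the right side means $(\lambda/\bar b)^t$.

*Proof.* Since $w$ and $w'$ have the same law,

$$
\lambda=E\ln(1+bw),\qquad (Ee^{t\xi}-1)\,m_t=E\big[e^{t\xi}w^t\big(1-(1+bw)^{-t}\big)\big]. \tag{3.5}
$$

The variables $w$ and $\xi$ are bounded, and $Ee^{t\xi}-1\asymp\lambda+E\xi^2\asymp\varepsilon$. Hence $m_1\asymp\lambda$ and $m_{t+1}\asymp\varepsilon m_t$.

This proves the first claim for integer $t$. The function $t\mapsto m_t$ is log-convex. Interpolating $m_t$ between $m_1$ and $m_2$, and $m_2$ between $m_t$ and $m_3$, proves the claim for $1\le t\le2$. The recursion extends it to all $t>0$.

Under the further hypotheses, expansion of (3.5) gives

$$
\bar b\,m_1\sim\lambda,\qquad \bar b\,m_{t+1}\sim(\lambda+t\sigma^2/2)\,m_t. \tag{3.6}
$$

Pass to a subsequence along which $\sigma^2/(2\varepsilon)=1/(\kappa+1)$ tends to some $p\in[0,1]$. Under the probability measure with density $w/m_1$, the $n$-th moment of $\bar bw/\varepsilon$ tends to $\prod_{j=0}^{n-1}(1+jp)$. These are the moments of the Gamma law with shape $1/p$ and scale $p$, which is $\delta_1$ when $p=0$.

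This law is determined by its moments, so the moment of order $t$ converges too. The limit $p^t\Gamma(1/p+t)/\Gamma(1/p)$ extends to a positive continuous function on $[0,1]$. Therefore

$$
m_{1+t}\sim\frac\lambda{\bar b}\Big(\frac{\sigma^2}{2\bar b}\Big)^t\frac{\Gamma(\kappa+1+t)}{\Gamma(\kappa+1)} .
$$

One more use of (3.6) gives (3.4). ∎

For $0<s<1$ and $0<v\le\infty$, define the distribution functions

$$
B_s(v)=\frac{\sin\pi s}{\pi}\int_{1/v}^\infty\frac{r^{-s}}{1+r}\,dr,\qquad M_s(v)=E\,B_s(v/w). \tag{3.7}
$$

For fixed $w$, the law $B_{1/2}(\cdot/w)$ has, in the coordinate $x$, the density

$$
\frac1\pi\,\frac{\sqrt w}{\sqrt{x(1-x)}\,(1-x+wx)} .
$$

This is the invariant density of [1]. Put

$$
Q\phi(v)=E\,\phi(g_1(v)),\qquad G=\sum_{n\ge0}Q^n,\qquad \chi_s(v)=\min(1,v)^s .
$$

**Lemma 4.** Let $\lambda>0$ and $D_s=M_s-QM_s$. Then $D_s\asymp m_{1-s}\chi_s$ on $(0,\infty]$. For $v\le1$,

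$$
D_s(v)=\frac{\sin\pi s}{\pi}\,E[be^{-s\xi}]\;m_{1-s}\,v^s\,\big(1+O(v+\varepsilon)\big). \tag{3.8}
$$

Moreover,

$$
M_s=GD_s,\qquad G\chi_s\asymp M_s/m_{1-s}. \tag{3.9}
$$

*Proof.* Put $y=e^\xi w/v$. Then $w'/v=y/(1+bw)$, and $w/g_1(v)=y+\beta w$ by (3.2). Computing $M_s$ with $w'$ in place of $w$ gives

$$
D_s(v)=\frac{\sin\pi s}{\pi}\,E\int_{y/(1+bw)}^{y+\beta w}\frac{r^{-s}}{1+r}\,dr .
$$

Suppose $v\le1$. On the interval of integration, both $r/y$ and $(1+r)/(1+y)$ lie between $(1+bw)^{-1}$ and $1+\beta e^{-\xi}v$. The length of the interval is $bw(1+y)$ times a weighted mean of $\beta/b$ and $(1+bw)^{-1}$. So the integral equals

$$
bw\,y^{-s}=be^{-s\xi}w^{1-s}v^s
$$

times a factor that is both $\asymp1$ and $1+O(v+w)$. Taking expectations and using $m_{2-s}\asymp\varepsilon m_{1-s}$ proves the estimates for $v\le1$.

Suppose $v\ge1$. The interval lies in $(0,Cw)$ and has length at least $cw$. So the integral is $\asymp w^{1-s}$.

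Finally, $g_1(v)\le\min(c_1,e^{-\xi}v)$ and $\lambda>0$. Random iterates of $g_1$ thus tend to $0$, and

$$
Q^n\phi\to0\ \text{ pointwise, for bounded }\phi\text{ with }\phi(0+)=0. \tag{3.10}
$$

Telescoping gives (3.9). ∎

### 3.3 Reinjection

Let $\mu$ be an invariant probability measure with density $\rho\in\mathcal C$. Put

$$
J=\rho(1),\qquad M(v)=\mu(0,v),\qquad \bar M(v)=\mu(v,\infty).
$$

We separate the branch through the fixed point from the others, as is usual for intermittent maps [16]. Invariance then reads

$$
M=QM+V,\qquad V(v)=E\,\mu\{u>c_1:F(u)<v\}. \tag{3.11}
$$

**Lemma 5.** We have $V\ge cJ\chi_\gamma$. If $E[e^{-s\eta};R\text{ odd}]\le\theta$ for fixed $s\in(0,\gamma]$ and $\theta<1$, then

$$
\bar M(v)\le CJv^{-s}\quad(v\ge1),\qquad V\le CJ\chi_s .
$$

*Proof.* Let $v\ge1$. The set $\{F>v\}$ consists of intervals around the finite poles of $R$ and, for odd shapes, the half-line $(g_N(v),\infty)$. By (S3), the intervals have length $\asymp v^{-\gamma}$. They lie in a fixed compact subset of $(0,\infty)$, where $\rho\asymp J$ by (3.1). Hence

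$$
\bar M(v)=E[\bar M(g_N(v));R\text{ odd}]+I(v),\qquad I(v)\asymp Jv^{-\gamma}. \tag{3.12}
$$

In particular $\bar M(v)\ge cJv^{-\gamma}$.

For the upper bound, fix $\delta>0$ and put $W=\sup_{v\ge1}v^s(\bar M(v)-\delta)_+$. This is finite because $\bar M(v)\to0$. For $v\ge1$ and $v'=e^\eta v$,

$$
\bar M(g_N(v))\le\bar M(v')\le\delta+(W+CJ)\,v'^{-s}.
$$

When $v'<1$, the second inequality follows from $\bar M(v')\le\bar M(1)+CJ$. Now (3.12) gives $W\le\theta W+CJ$, with $C$ independent of $\delta$. Letting $\delta\to0$ proves the bound on $\bar M$.

For $v\le1$, the set in (3.11) consists of intervals of length $\asymp v^\gamma$ around the interior zeros of $R$ and, for even shapes, a half-line $(g_N(v),\infty)$ with $g_N(v)\asymp1/v$. Every shape has at least one such piece. The bounds on $V$ follow from (3.1) and the bounds on $\bar M$. For $v\ge1$, use $V(1)\le V(v)\le\bar M(\min c_1)$. ∎

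### 3.4 The threshold

**Theorem 1.** The random map (2.1) has an absolutely continuous invariant probability measure if and only if $\lambda>0$ and $\lambda_\infty>0$. This measure is then unique and ergodic, and its density belongs to $\mathcal C$.

*Proof.* Let $\rho_0=(1+u)^{-2}$ and $\bar\rho_n=n^{-1}\sum_{j<n}L^j\rho_0$. A probability density in $\mathcal C$ is at most $1$ at $u=1$. So $(\bar\rho_n)$ is precompact for locally uniform convergence, and each limit point is either $0$ or an integrable fixed point of $L$ in $\mathcal C$.

*Existence.* Take $s\in(0,\gamma)$ small. If $\lambda_\infty>0$, then $E[e^{-s\eta};R\text{ odd}]<1$. By Lemma 1(c), for some $\theta<1$ and all $u$ outside a compact subset of $(0,\infty)$,

$$
EF(u)^s\le\theta u^s+C .
$$

On that compact set the densities $L^j\rho_0$ are uniformly bounded, and $F^{\pm s}$ is integrable because $s\ell<1$. Hence

$$
\lambda_\infty>0\quad\Longrightarrow\quad\sup_j\int u^sL^j\rho_0\,du<\infty. \tag{3.13}
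$$

If also $\lambda>0$, then $Ee^{-s\xi}<1$ for small $s$. Outside a compact set, $EF(u)^{-s}\le\theta u^{-s}+Cu^s$. So $\int u^{-s}L^j\rho_0$ is bounded as well. The sequence $\bar\rho_n$ is therefore tight in $(0,\infty)$, and its limit points are invariant probability densities.

*Uniqueness.* By Lemma 2, all these limit points equal one density $\rho$. The same argument applies with $\rho_0$ replaced by $t(u+t)^{-2}$, for any $t>0$. By Scheffé's lemma the averages converge to $\rho$ in $L^1$.

These functions span a dense subspace of $L^1$, by uniqueness of the Stieltjes transform. So the averages of every probability density converge to $\rho$. This gives uniqueness and excludes nontrivial invariant sets of the Markov chain. The skew product is then ergodic [17, Ch. I].

*Necessity.* Let $\phi$ be an invariant probability density, and put $\phi_0=\min(\phi,\rho_0)$. Then $L^j\phi_0\le\min(\phi,L^j\rho_0)$. So all $\bar\rho_n$ give mass at least $\frac12\int\phi_0$ to a fixed compact set, and there is an invariant probability density in $\mathcal C$. For that density, (3.11) and Lemma 5 give

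$$
1\ge GV(\infty)\ge cJ\,G\chi_\gamma(\infty).
$$

Suppose $\lambda\le0$. Replace $\xi$ by $\xi-\lambda+\tau$, with $0<\tau\le1$, and $A$ by $2A+1$. This decreases $g_1$, and hence decreases $G\chi_\gamma$. For the new law, (3.9) and Lemma 3 give $G\chi_\gamma(\infty)\ge c\tau^{\gamma-1}$. Letting $\tau\to0$, we find $G\chi_\gamma(\infty)=\infty$ for the original law, a contradiction.

If $\lambda_\infty\le0$, all shapes are odd, and we apply the same argument after conjugating with $u\mapsto1/u$. ∎

### 3.5 The measure near the threshold

In Theorems 2 and 3 we fix $\eta_0>0$ and assume

$$
\eta_R\ge\eta_0\ \text{ for every odd shape},\qquad 0<\lambda\le\eta_0/2. \tag{3.14}
$$

This keeps the other endpoint away from its own threshold. By (2.2), the first condition holds for all trigonometric and elliptic maps with $\eta_0=4\ln3$.

**Theorem 2.** Under (3.14) the invariant measure exists and has the following properties.

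(a) $J\asymp\lambda\varepsilon^{-\gamma}$.

(b) Let $P_n\to P_*$ weakly, with $\lambda(P_*)=0$. Then $\rho_n/J_n$ converges locally uniformly to a fixed point $\hat\rho\in\mathcal C$ of $L_*$, which depends only on $P_*$.

(c) Suppose in addition that $\sigma(P_*)=0$. Then a multiple $\rho_*$ of $\hat\rho$ satisfies $\rho_*(u)\sim u^{\gamma-2}$ as $u\to0$. Along the sequence,

$$
\sup_v|M(v)-M_\gamma(v)|\to0,\qquad \frac{\rho_n}{m_{1-\gamma}}\to\frac{\sin\pi\gamma}{\pi}\,\rho_*\quad\text{locally uniformly}. \tag{3.15}
$$

*Proof.* (a) For $0<s\le\gamma$,

$$
E[e^{-s\eta};R\text{ odd}]\le e^{-s\eta_0}Ee^{s\xi}\le\exp(-s\eta_0/2+Cs^2\varepsilon).
$$

So there are constants $\varepsilon_0,s_0>0$ such that Lemma 5 applies, with a uniform $\theta$, for $s=\gamma$ when $\varepsilon\le\varepsilon_0$ and for $s=s_0$ otherwise. Also $\lambda_\infty\ge\eta_0/2$, so the measure exists.

By (3.10) and (3.11), $M=GV$. Evaluate this at $v=\infty$ and use Lemma 5 and (3.9). This gives

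$$
c\,m_{1-s}\le J\le C\,m_{1-\gamma}.
$$

By Lemma 3, both bounds are $\asymp\lambda\varepsilon^{-\gamma}$, since either $s=\gamma$ or $\varepsilon\asymp1$.

(b) Every limit point of $\rho_n/J_n$ is fixed by $L_*$ and equals $1$ at $u=1$. It is integrable at $\infty$ by Lemma 5. Apply Lemma 2.

(c) Now $\varepsilon_n\to0$. We first show that, for some $q>0$,

$$
\frac{V_n(v)}{J_nv^\gamma}\to q\qquad\text{as }n\to\infty\text{ and }v\to0\text{ jointly}. \tag{3.16}
$$

By (S3), each interval contributing to $I_n(v)$ has length asymptotic to a constant times $e^{\gamma\xi}v^{-\gamma}$. By (b), $v^\gamma I_n(v)/J_n$ therefore has a limit $I_*>0$ as $n,v\to\infty$.

Let $W^+$ and $W^-$ be the upper and lower limits of $v^\gamma\bar M_n(v)/J_n$ as $n,v\to\infty$. They are finite by Lemma 5. Since $g_N(v)\sim e^\eta v$ for odd shapes, (3.12) gives

$$
W^+\le\theta_*W^++I_*,\qquad W^-\ge\theta_*W^-+I_*,\qquad \theta_*=E_*[e^{-\gamma\eta};R\text{ odd}]<1 .
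$$

Thus $W^+=W^->0$.

The pieces of $V_n(v)$ are the intervals around the interior zeros and, for even shapes, the half-line beyond $g_N(v)\sim\text{const}\cdot e^\xi/v$. The intervals are treated like those of $I_n$, and the half-line by the limit just found. This proves (3.16).

For fixed $v$, (3.11) gives

$$
\frac{V_n(v)}{J_n}\to E_*\int_{g_1(v)}^v\hat\rho\,du .
$$

Under $P_*$ we have $\xi=0$, so $v-g_1(v)\sim bv^2$ as $v\to0$. Since $\hat\rho\in\mathcal C$, the limit is asymptotic to $\bar b_*v^2\hat\rho(v)$, where $\bar b_*=E_*b$. By (3.16) it is also asymptotic to $qv^\gamma$. Hence $\rho_*=\bar b_*\hat\rho/q$ has the stated behaviour.

Now put

$$
k_n=\frac{\pi\,qJ_n}{\bar b_*\,m_{1-\gamma}\sin\pi\gamma},
$$

which is bounded by (a). Given $\tau>0$, (3.8), (3.16) and Lemmas 4 and 5 provide $\delta\in(0,1)$ such that, for large $n$,

$$
|V_n-k_nD_\gamma|\le\tau D_\gamma+C\,m_{1-\gamma}\mathbf 1_{\{v>\delta\}} .
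$$

Fix $s\in(\gamma,1)$, so that $\mathbf 1_{\{v>\delta\}}\le\delta^{-s}\chi_s$. Apply $G$ and use (3.9) and Lemma 3:

$$
|M-k_nM_\gamma|\le\tau+C\delta^{-s}\frac{m_{1-\gamma}}{m_{1-s}}\le\tau+C\delta^{-s}\varepsilon_n^{\,s-\gamma}.
$$

So $M-k_nM_\gamma\to0$ uniformly. Taking $v=\infty$ gives $k_n\to1$, and both limits in (3.15) follow. ∎

## 4 Kolmogorov–Sinai entropy of the random maps

Following [1], the KS entropy is defined by

$$
h=E\int\ln|f'(x)|\,d\mu,
$$

where $f$ now denotes the map $F$ in the coordinate $x$.

### 4.1 The general law

Put

$$
\Delta_1=\ln\frac{u|R'(u)|}{R(u)},\qquad \Delta_2=\ln\frac{u^2|R'(u)|}{R(u)^2}.
$$

The functions $\ln|f'|$, $\ln(F/u)$ and $\ln\frac{1+F}{1+u}$ are bounded near $0$. They have at most logarithmic singularities at the turning points and at $\infty$, so they are integrable by (3.1) and Lemma 5. By (Z), the last two have mean zero under $P\times\mu$.

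Since $\ln|f'|=\ln|F'|-2\ln\frac{1+F}{1+u}$, subtracting $\ln(F/u)$ once or twice gives

$$
h=E\!\int\Delta_1\,d\mu=-\lambda+E\!\int\Delta_2\,d\mu,\qquad \lambda=E\!\int\ln\frac{u}{R(u)}\,d\mu. \tag{4.1}
$$

By Lemma 1(b), $\Delta_1>0$. Hence $h>0$ whenever the measure of Theorem 1 exists.

**Theorem 3.** Assume (3.14).

(a) Uniformly in $P$,

$$
h\asymp\frac{\lambda}{(\lambda+\sigma^2)^{1/\ell}} . \tag{4.2}
$$

(b) Let $P_n\to P_*$ weakly, with $\lambda(P_*)=0<\sigma(P_*)$. Then $h/\lambda$ tends to a finite positive limit that depends only on $P_*$.

(c) Let $P_n\to P_*$ weakly, with $\lambda(P_*)=\sigma(P_*)=0$. Then $H_*=E_*\int_0^\infty\Delta_2\,\rho_*\,du$ is finite and positive, and

$$
h\sim\frac{\sin\pi\gamma}{\pi}\,H_*\,E\big[w^{1-\gamma}\big]. \tag{4.3}
$$

If moreover $E|\xi|^3=o(\lambda+\sigma^2)$, for instance if $\sup|\xi|\to0$, then

$$
h\sim\frac{\sin\pi\gamma}{\pi}\,H_*\Big(\frac{\sigma^2}{2\bar b}\Big)^{1-\gamma}\frac{\Gamma(\kappa+1-\gamma)}{\Gamma(\kappa)},\qquad \kappa=\frac{2\lambda}{\sigma^2}. \tag{4.4}
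$$

No restriction is placed on the behaviour of $\kappa$.

*Proof.* (a) Lemma 1(b) gives $\Delta_1\ge c$ on $[1,2]$, so $h\ge cJ$.

Taylor's formula gives $\Delta_2=O(u^2)$ near $0$, where $\rho\le Ju^{-2}$. Near $\infty$ we have $\Delta_2=O(\ln u)$ and $\bar M(u)\le CJu^{-s}$. In between, $\rho\le CJ$ and the singularities of $\Delta_2$ are integrable. Thus $h\le CJ$, and Theorem 2(a) gives (4.2).

The same bounds give uniform integrability. Along any sequence as in Theorem 2(b), therefore,

$$
\frac{h+\lambda}{J}\to E_*\int\Delta_2\,\hat\rho\,du. \tag{4.5}
$$

(b) By (4.5) and $h\asymp J\asymp\lambda$, it suffices to show that $\lambda/J$ has a limit depending only on $P_*$. We pass to the limit in the last formula of (4.1). Its integrand is $O(u)$ near $0$, and only this region needs a new estimate.

Let $\psi=\min(1,u)^{1/2}$ and $\delta=\min(e^{-A},\min c_1)$. For $u<\delta$, Lemma 1(c) gives $\psi(F(u))\ge e^{\xi/2}\psi(u)$. By invariance,

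$$
(Ee^{\xi/2}-1)\int_0^\delta u^{1/2}\,d\mu\le\bar M(\delta)\le CJ .
$$

The first factor is $\asymp\varepsilon$, which now stays away from $0$. Hence $\int_0^{\delta'}u\,d\mu\le CJ\sqrt{\delta'}$ for $\delta'\le\delta$. This is the required uniform integrability.

(c) Here $\lambda/J\asymp\varepsilon^\gamma\to0$. So (4.5) and (3.15) give (4.3), with $H_*>0$ by (a). Lemma 3 gives (4.4). ∎

### 4.2 Random trigonometric maps

For $k=0$ the constant $H_*$ can be computed. In the variable $z=u^{-1/2}$, the shape (2.2) becomes $z\mapsto|\varphi(z)|$, where

$$
\varphi(z)=N\cot(N\operatorname{arccot}z),\qquad \varphi'(z)=\prod_{j=1}^{N-1}\frac{1+z^2}{(z-z_j)^2},\qquad z_j=\cot\frac{j\pi}N .
$$

The odd function $\varphi$ has the form $z-\sum_jp_j/(z-z_j)$ with $p_j>0$. By Boole's theorem it preserves Lebesgue measure on the line [13, Ch. 6]. Lemma 2 then gives $\rho_*=u^{-3/2}$ for every distribution of the degrees.

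In this variable $\Delta_2=\ln|\varphi\varphi'/z|$. The even rational function $\varphi\varphi'/z$ tends to $1$ at infinity. It is the product of $(1+z^{-2})^{N-1}$ and factors $(1-a^2/z^2)^{\pm1}$ with $a$ real. Now

$$
\int_{\mathbb R}\ln(1+z^{-2})\,dz=2\pi,\qquad \int_{\mathbb R}\ln|1-a^2/z^2|\,dz=0 .
$$

Since $u^{-3/2}du=2|dz|$, we obtain $H_*=2\pi E_*[N-1]$. With $b=\frac23(N^2-1)$, formula (4.4) becomes

$$
h\sim\sqrt3\;\frac{E[N-1]}{\sqrt{E[N^2-1]}}\;\sigma\,\frac{\Gamma(\kappa+\frac12)}{\Gamma(\kappa)} . \tag{4.6}
$$

The factor $\sigma\,\Gamma(\kappa+\frac12)/\Gamma(\kappa)$ behaves as $\sqrt{2\lambda}$ when $\lambda\gg\sigma^2$, and as $2\sqrt\pi\,\lambda/\sigma$ when $\lambda\ll\sigma^2$.

This explains the exponent found in [1]. The tuning there is $\alpha=\tanh(N\operatorname{artanh}\sqrt{w_0})/\sqrt{w_0}$, with one $w_0$ for all degrees. As $w_0\to0$ it forces $\xi=bw_0+O(w_0^2)$. Hence $\sigma=O(\lambda)$ and $\kappa\to\infty$. Formula (4.6) then reduces to $h\sim2E[N-1]\sqrt{w_0}$, in agreement with the exact entropy of [1].

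For an untuned example, choose $\Phi_2(\cdot,1)$ with probability $p$ and $\Phi_2(\cdot,4)$ otherwise. Then $\xi=\pm2\ln2$. The system is chaotic exactly when $p>1/2$, and $h\sim\text{const}\cdot(p-\frac12)$ as $p\downarrow\frac12$.

### 4.3 Random elliptic maps

Let the degree and the modulus range over a finite set, and let $\alpha$ range over a compact subset of $(0,\infty)$, with any joint law. By (2.2) and Theorem 1, an absolutely continuous invariant probability measure exists exactly when

$$
E\ln(N/\alpha)>0\quad\text{and, if all degrees are odd,}\quad E\ln(N\alpha)>0 .
$$

This condition does not involve the modulus.

Near the first threshold, Theorem 3 gives $h\asymp\lambda/\sqrt{\lambda+\sigma^2}$. Formula (4.4) holds with $\gamma=\frac12$ and $\bar b=\frac13E[(2-k^2)(N^2-1)]$. The modulus thus affects only the amplitude of the crossover function in (4.6). We have no closed form for $H_*$ when $k\ne0$. The second threshold is handled in the same way after conjugating with $u\mapsto1/u$.

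## 5 Lyapunov exponent of the random maps

The Lyapunov exponent is

$$
\Lambda(x)=\lim_{n\to\infty}\frac1n\ln|(f_n\circ\dots\circ f_1)'(x)| .
$$

**Theorem 4.** Suppose $\lambda_\infty>0$. The following hold for Lebesgue-almost every $x$ and almost every realization. If $\lambda>0$, then $\Lambda(x)=h$. If $\lambda<0$, the orbit converges to the fixed point $x=1$, and $\Lambda(x)=\lambda$.

*Proof.* The first claim is Birkhoff's theorem, since $\mu$ is ergodic and equivalent to Lebesgue measure.

Let $\lambda<0$, and let $p(u)$ be the probability that the orbit of $u$ tends to $0$. Near $0$ we have $F(u)\le e^{\xi+|\lambda|/2}u$. The partial sums of $\xi_n+|\lambda|/2$ tend to $-\infty$ almost surely, so $p(u)\to1$ as $u\to0$.

By Theorem 1 and its proof, $\bar\rho_n\to0$ locally uniformly. By (3.13), no mass escapes to $\infty$, so $\bar\rho_n\,du\to\delta_0$. Since $p(u)=E\,p(F(u))$,

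$$
\int p\,\rho_0\,du=\int p\,\bar\rho_n\,du\to1 .
$$

Thus $p=1$ almost everywhere. Almost every orbit avoids the turning points, and along it $\ln|f_n'|=\xi_n+o(1)$. The law of large numbers gives $\Lambda=\lambda$. ∎

With Theorem 3(b), this shows that at fixed noise strength the Lyapunov exponent is asymptotically linear in $\lambda$ on both sides of the transition.

## 6 Conclusion

The threshold of chaos, the asymptotic form of the invariant measure and the critical behaviour of the entropy can all be determined without a common invariant density. Near the threshold the entropy is controlled, up to constants, by the mean and variance of the logarithmic multiplier and by the order of the turning points. The deterministic exponent $1-1/\ell$ governs the range $\lambda\gg\sigma^2$, which contains the ensembles of [1]. In the range $\lambda\ll\sigma^2$ the exponent is $1$, and (4.4) gives the crossover between the two.

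The proofs use independent choices and bounded $\xi$. Correlated and heavy-tailed noise are not covered.
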